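\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\lam}{\lambda}
\newcommand{\lams}{\overline{\lambda}}
\newcommand{\di}{\Delta_\infty}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\title[The Neumann principal eigenvalue of the $\infty$-Laplacian]
{An elementary approach to the Neumann principal eigenvalue of the $\infty$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patrizi's theorem that the normalized $\infty$-Laplacian with continuous lower order terms has a principal eigenvalue under the Neumann condition in any bounded $C^2$ domain. The proof uses only calculus and the Arzel\`a--Ascoli theorem. In particular it does not use the Crandall--Ishii lemma. The applications to existence, uniqueness and decay of solutions are recovered as well.
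\end{abstract}

\maketitle

\section{Introduction}

This note is about viscosity solutions of the problem
\begin{equation}\label{main}
\begin{cases}
\di u+b(x)\cdot Du+(c(x)+\lam)u=g(x) & \text{in }\Om,\\
Du\cdot n=0 & \text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a bounded domain of class $C^2$ with outer unit normal $n$, the data $b,c,g$ are continuous on $\Oms$, $\lam$ is a real number, and
\[
\di u=|Du|^{-2}\langle D^2u\,Du,Du\rangle
\]
is the normalized $\infty$-Laplacian. For the role of this operator in Lipschitz extension problems and in tug-of-war games, see \cite{acj,pssw}.

Berestycki, Nirenberg and Varadhan \cite{bnv} showed that the principal eigenvalue of a linear elliptic operator can be described through positive supersolutions, with no variational structure. Their approach was carried over to singular fully nonlinear operators by Birindelli and Demengel \cite{bd}, and to the Dirichlet problem for $\di$ by Juutinen \cite{j}. For \eqref{main} it leads to the number
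\begin{equation}\label{lams}
\begin{split}
\lams:=\sup\{\lam\in\R\;|\;&\text{\eqref{main} with $g=0$ has a bounded}\\
&\text{supersolution $v>0$ on $\Oms$}\}.
\end{split}
\end{equation}
The main theorem of Patrizi \cite{p} says that $\lams$ is the principal eigenvalue: \emph{it is finite; for $\lam<\lams$ and $g=0$ every upper semicontinuous subsolution of \eqref{main} is nonpositive; and for $\lam=\lams$ and $g=0$ there is a Lipschitz solution which is positive on $\Oms$.} We prove this under the same hypotheses and with the same notion of solution (Theorem \ref{maxp}, Corollary \ref{finite} and Theorem \ref{eigen}).

The proof in \cite{p} applies the Crandall--Ishii lemma \cite[Theorem 3.2]{cil} twice, for a Lipschitz estimate and for the maximum principle, each time with long estimates of $2N\times2N$ matrices. The eigenfunction is then reached through a Dirichlet comparison theorem, a strong minimum principle, Perron's method for semicontinuous functions and a monotone iteration. Armstrong and Smart \cite{as} found an elementary comparison argument for $\di$, based on finite differences. With Somersille \cite{ass} they extended it to mixed boundary conditions, for convex domains and a gradient term $\beta|Du|$ with $\beta$ constant. That setting does not contain \eqref{main}.

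Our proof rests on three observations.
\begin{enumerate}
\item One explicit barrier gives a Harnack inequality on all of $\Oms$. This yields at once the strong minimum principle and the Lipschitz continuity of every \emph{sub}solution.
\item Since $\di$ involves only one second derivative, the Crandall--Ishii lemma is needed in only one direction. In that form it can be proved by maximizing over a short cylinder (Lemma \ref{sums}).
\item For $\lam<\lams$ the subsolutions lying above a given one form a compact subset of $C(\Oms)$. The one with the largest integral is a solution.
\end{enumerate}

Several ingredients come from earlier work. The Harnack inequality for $\infty$-harmonic functions is due to Lindqvist and Manfredi \cite{lm}. Its proof by barriers goes back to Bhattacharya \cite{bh}, and lower order terms were treated by Biswas and Vo \cite{bv} and by Mohammed and Pocock \cite{mp}. Lemma \ref{harnack} is the interior argument of \cite{mp}, taken up to the boundary by means of the weight $e^{-k(d(x)+d(y))}$ of \cite{p}. Lemma \ref{flat} is a variant of a lemma in \cite{bd,p}, and the eigenfunction is obtained by letting $\lam\uparrow\lams$ as in those papers. Lemma \ref{sums} could be deduced from \cite[Theorem 3.2]{cil}. What we contribute is its direct proof, which shares with \cite{as} the idea of reducing to one dimension. The local modification in Theorem \ref{exist} is Ishii's \cite{i}, and Perron's method within a class of Lipschitz functions appears in \cite{lmi}. No result of these papers is assumed below.

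Section 2 fixes the notion of solution and introduces a weighted distance. Section 3 contains the Lipschitz estimate, and Section 4 the maximum principle. In Section 5 we solve \eqref{main} for $\lam<\lams$ and construct the eigenfunction. Section 6, which the main theorem does not need, derives the decay estimate of \cite{p} from the stationary theory. We do not revisit the side results of \cite{p} on more general boundary conditions.

\section{Hypotheses and definitions}

The assumptions on $\Om,b,c,g$ are those of the Introduction; in particular $\Om$ is connected. Semicontinuous functions are real valued, and local extrema are taken relative to $\Oms$. We put
\[
\LL\varphi:=\di\varphi+b(x)\cdot D\varphi .
\]
Absorbing $\lam$ into $c$, it is enough to define solutions of
\begin{equation}\label{eq}
\LL u+cu=g\quad\text{in }\Om,\qquad Du\cdot n=0\quad\text{on }\partial\Om.
\end{equation}
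Call a pair $(x,p)\in\Oms\times\R^N$ \emph{admissible} if $p\neq0$ and either $x\in\Om$, or $x\in\partial\Om$ and $p\cdot n(x)>0$. The admissible pairs form a relatively open subset of $\Oms\times\R^N$.

\begin{de}\label{def}
An upper semicontinuous function $u$ on $\Oms$ is a \emph{subsolution} of \eqref{eq} if the following hold.
\begin{itemize}
\item[(i)] If $\varphi$ is $C^2$ near $x\in\Oms$, $u-\varphi$ has a local maximum at $x$, and $(x,D\varphi(x))$ is admissible, then $\LL\varphi(x)+c(x)u(x)\geq g(x)$.
\item[(ii)] If $u$ is constant near $x\in\Om$, then $c(x)u(x)\geq g(x)$.
\end{itemize}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for the right-hand side $-g$. A \emph{solution} is both a subsolution and a supersolution.
\end{de}

This is \cite[Definition 2.1]{p} for the Neumann condition. Indeed, at a boundary point the requirement made there holds automatically for constants and for test functions with $D\varphi\cdot n\leq0$.

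For $u,f\in C(\Oms)$ we write $\LL u\geq f$ to mean that $u$ is a subsolution of \eqref{eq} with $c=0$ and $g=f$, \emph{boundary condition included}. The notation $\LL u\leq f$ is defined similarly. Thus a continuous $u$ is a subsolution of \eqref{eq} exactly when $\LL u\geq g-cu$.

Because $\Om$ is bounded and $C^2$, it has exterior tangent balls of a fixed radius. Hence there is $k>0$ such that
\begin{equation}\label{ext}
(z-x)\cdot n(x)<k|z-x|^2\qquad\text{for }x\in\partial\Om,\ z\in\Oms\setminus\{x\}.
\end{equation}
Fix $d\in C^2(\R^N)$ with $d\geq0$ on $\Oms$ and $Dd=-n$ on $\partial\Om$, for instance the signed distance modified away from $\partial\Om$. Define
\[
\rho(x,z):=|x-z|\,e^{-k(d(x)+d(z))}.
\]
This function is symmetric, and $\kappa|x-z|\leq\rho(x,z)\leq|x-z|$ on $\Oms\times\Oms$ for some $\kappa>0$. Below, $D\rho$ and $\LL\rho$ refer to the first variable.

\begin{lem}\label{cone}
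There are $R_0,C_0>0$, depending only on $\Om$ and $|b|_\infty$, with the following property. If $x,z\in\Oms$ and $0<\rho(x,z)\leq R_0$, then $(x,D\rho)$ is admissible and
\[
C_0^{-1}\leq|D\rho|\leq C_0,\qquad |\LL\rho|\leq C_0.
\]
\end{lem}

\begin{proof}
Let $r=|x-z|$, $\nu=(x-z)/r$ and $E=\rho/r\in[\kappa,1]$. Then
\begin{equation}\label{drho}
D\rho=E\big(\nu-kr\,Dd(x)\big),\qquad D^2\rho=\frac Er(I-\nu\otimes\nu)+O(1).
\end{equation}
For small $r$ this gives the bounds on $|D\rho|$, and also $D\rho/|D\rho|=\nu+O(r)$. Since $I-\nu\otimes\nu$ annihilates $\nu$, we get $\di\rho=O(1)$. If $x\in\partial\Om$, then $D\rho\cdot n=E(\nu\cdot n+kr)>0$ by \eqref{ext}.
\end{proof}

We shall use the lemma together with the chain rule
\begin{equation}\label{chain}
\LL\big(F(\rho)\big)=F''(\rho)|D\rho|^2+F'(\rho)\LL\rho\qquad\text{when }F'(\rho)\neq0.
\end{equation}

\section{Lipschitz continuity of sub and supersolutions}

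\begin{thm}\label{lip}
Every subsolution and every supersolution $u$ of \eqref{eq} is Lipschitz continuous on $\Oms$. The Lipschitz constant is bounded in terms of $\Om$, $|b|_\infty$, $|c|_\infty$, $|g|_\infty$ and $|u|_\infty$.
\end{thm}

We deduce this from a Harnack inequality that holds up to the boundary.

\begin{lem}\label{harnack}
Let $K\geq0$, and let $v\geq0$ be a supersolution of \eqref{eq} with $c=-K$ and $g=0$. There is $C$, depending only on $\Om$, $|b|_\infty$ and $K$, such that
\[
\sup_{\Oms}v\leq C\inf_{\Oms}v,\qquad |v(x)-v(z)|\leq C|x-z|\sup_{\Oms}v\quad\text{for }x,z\in\Oms.
\]
\end{lem}

\begin{proof}
Since $v+\ep$ is also a supersolution for $\ep>0$, we may assume $v>0$. Choose $0<R\leq R_0$ so small that $2(C_0R)^{-2}-2C_0/R>K$. We claim that
\begin{equation}\label{barrier}
v(x)\geq v(z)\big(1-\rho(x,z)/R\big)_+^2\qquad\text{for all }x,z\in\Oms.
\end{equation}
Fix $z$ and let $\psi=(1-\rho(\cdot,z)/R)_+^2$. The upper semicontinuous function $\psi/v$ attains its maximum $\gamma>0$ at some point $\bar x$, and $\rho(\bar x,z)<R$. The function $\gamma v-\psi$ has its minimum, zero, at $\bar x$. If $\bar x\neq z$, then $(\bar x,-D\psi(\bar x))$ is admissible by Lemma \ref{cone}, so
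\[
\LL\psi(\bar x)\leq K\gamma v(\bar x)=K\psi(\bar x)\leq K.
\]
But \eqref{chain} gives $\LL\psi(\bar x)\geq2(C_0R)^{-2}-2C_0/R>K$. Hence $\bar x=z$, which is \eqref{barrier}.

By \eqref{barrier}, $v(z)\leq4v(x)$ whenever $|x-z|\leq R/2$. As $\Oms$ is compact and connected, any two of its points are joined by a bounded number of such steps. This proves the first estimate. The second follows from \eqref{barrier} and $(1-s)_+^2\geq1-2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
It suffices to treat a subsolution $u$. Put $M=1+\max u$ and $v=M-u\geq1$. Then
\[
cu-g=c(M-v)-g\leq Kv,\qquad K:=|c|_\infty(|M|+1)+|g|_\infty.
\]
So Lemma \ref{harnack} applies to $v$.
\end{proof}

From now on all sub and supersolutions are therefore known to be continuous.

\section{The Maximum Principle below the principal eigenvalue}

We prove the maximum principle in a quantitative form, which will also serve as the a priori bound in Section 5. We write $g^-=\max\{-g,0\}$.

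\begin{thm}[Maximum Principle]\label{maxp}
Let $\lam<\lams$. There is a constant $C$, independent of $g$, such that every subsolution $u$ of \eqref{main} satisfies $u\leq C|g^-|_\infty$ on $\Oms$. In particular, $u\leq0$ if $g\geq0$.
\end{thm}

\begin{cor}\label{finite}
We have $-\max c\leq\lams\leq-\min c$.
\end{cor}

\begin{proof}
Let $g=0$. The constant $1$ is a supersolution for $\lam=-\max c$, which gives the first inequality. It is a subsolution for $\lam=-\min c$, so Theorem \ref{maxp} gives the second.
\end{proof}

The theorem is a consequence of the following statement, which is also our only tool for comparing solutions.

\begin{prop}\label{contact}
Let $u,v,f_1,f_2\in C(\Oms)$ satisfy $\LL u\geq f_1$ and $\LL v\leq f_2$. Then $f_1(z)\leq f_2(z)$ at some maximum point $z\in\Oms$ of $u-v$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{maxp}]
By \eqref{lams} and Theorem \ref{lip}, there are $\tau>\lam$ and a continuous $v>0$ on $\Oms$ such that
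\begin{equation}\label{v}
\LL v\leq-(c+\tau)v.
\end{equation}
Let $\gamma=\max(u/v)$; we may assume $\gamma>0$. The maximum points of $u-\gamma v$ are the points where $u=\gamma v$. By Proposition \ref{contact}, at one of them
\[
g-(c+\lam)\gamma v\leq-(c+\tau)\gamma v.
\]
Thus $\gamma(\tau-\lam)\min v\leq|g^-|_\infty$, and $u\leq\gamma\max v$ gives the result.
\end{proof}

To prove Proposition \ref{contact} we double the variables. The next two lemmas deal with maxima on and off the diagonal, respectively.

\begin{lem}\label{flat}
Let $u,f\in C(\Oms)$ satisfy $\LL u\geq f$, and let $x_0\in\Oms$. If $u(x)\leq u(x_0)+o(|x-x_0|^2)$ as $x\to x_0$, then $f(x_0)\leq0$.
\end{lem}

\begin{lem}\label{sums}
Let $u,v,f_1,f_2$ be as in Proposition \ref{contact}. Suppose that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(x_0,y_0)\in\Oms\times\Oms$, where $\Phi$ is $C^2$ near that point. Put $p=D_x\Phi(x_0,y_0)$ and $q=-D_y\Phi(x_0,y_0)$, and assume that $(x_0,p)$ and $(y_0,-q)$ are admissible. Then, with $\xi=p/|p|$ and $\eta=q/|q|$,
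\[
\big[f_1(x_0)-b(x_0)\cdot p\big]-\big[f_2(y_0)-b(y_0)\cdot q\big]
\leq Q:=\frac{d^2}{ds^2}\Big|_{s=0}\Phi(x_0+s\xi,y_0+s\eta).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{contact}]
For $j\geq1$ let $\Phi=j\rho^4$, and let $(x_j,y_j)$ maximize $u(x)-v(y)-\Phi(x,y)$ over $\Oms\times\Oms$. If $x_j=y_j$ for some $j$, then $x_j$ maximizes $u-v$. Lemma \ref{flat} applies there to $u$ and to $-v$, and gives $f_1(x_j)\leq0\leq f_2(x_j)$.

So we may assume $r_j:=|x_j-y_j|>0$ for all $j$. Comparison with the point $(y_j,y_j)$ and Theorem \ref{lip} give
\begin{equation}\label{small}
j\kappa^4r_j^4\leq\Phi(x_j,y_j)\leq u(x_j)-u(y_j)\leq Cr_j.
\end{equation}
Hence $r_j\to0$, and along a subsequence $x_j,y_j\to z$. Since $u(x_j)-v(y_j)\geq\max(u-v)$, the point $z$ maximizes $u-v$.

For large $j$, Lemma \ref{cone} shows that Lemma \ref{sums} applies at $(x_j,y_j)$. With $\nu=(x_j-y_j)/r_j$, formula \eqref{drho} gives
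\[
p=\frac{4\Phi}{r_j}\big(\nu-kr_jDd(x_j)\big),\qquad
q=\frac{4\Phi}{r_j}\big(\nu+kr_jDd(y_j)\big).
\]
Therefore $\xi-\eta=O(r_j)$. By \eqref{small}, $p$ and $q$ are bounded and $p-q\to0$. As $b$ is continuous, $b(x_j)\cdot p-b(y_j)\cdot q\to0$. Next, consider
\[
\begin{split}
\ell(s)&:=\log\Phi(x_j+s\xi,y_j+s\eta)\\
&\phantom{:}=\log j+4\log|r_j\nu+s(\xi-\eta)|-4k\,d(x_j+s\xi)-4k\,d(y_j+s\eta).
\end{split}
\]
Because $|\xi-\eta|/r_j$ is bounded, $\ell'(0)$ and $\ell''(0)$ are bounded independently of $j$. Hence
\[
Q=\Phi(x_j,y_j)\big(\ell''(0)+\ell'(0)^2\big)=O(r_j).
\]
Letting $j\to\infty$ in Lemma \ref{sums}, we obtain $f_1(z)\leq f_2(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
Suppose $f(x_0)>0$. By Lemma \ref{cone} and \eqref{chain}, we can fix $\ep>0$ such that $\LL(\ep\rho^2)<f(x_0)/2$ whenever $0<\rho\leq R_0$. Choose a ball $B$ centered at $x_0$, of diameter less than $R_0$, so small that on $\overline B\cap\Oms$ we have $f>f(x_0)/2$ and $u-\ep\rho(\cdot,x_0)^2$ has a strict maximum at $x_0$.

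For $z\in\Oms$ close to $x_0$, the maximum of $u-\ep\rho(\cdot,z)^2$ over $\overline B\cap\Oms$ is then attained in $B$. By Definition \ref{def}(i) and Lemma \ref{cone}, it cannot be attained at a point other than $z$. Consequently
\[
u(x)-u(z)\leq\ep|x-z|^2\qquad\text{for all $x,z\in\Oms$ close to $x_0$}.
\]
Exchanging $x$ and $z$, we see that $Du=0$ at all points of $\Om$ close to $x_0$. So $u$ is locally constant there, and Definition \ref{def}(ii) gives $f\leq0$ at these points, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sums}]
If the conclusion fails, there are numbers $\alpha,\beta$ with
\begin{equation}\label{ab}
\alpha+b(x_0)\cdot p<f_1(x_0),\qquad \beta+b(y_0)\cdot q>f_2(y_0),\qquad \alpha-\beta>Q.
\end{equation}
Write $x=x_0+s\xi+x'$ with $x'\perp\xi$, and $y=y_0+t\eta+y'$ with $y'\perp\eta$. Put
\[
\begin{split}
U(x)&=u(x)-u(x_0)-|p|s-\tfrac\alpha2s^2-K|x'|^2,\\
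V(y)&=v(y)-v(y_0)-|q|t-\tfrac\beta2t^2+K|y'|^2.
\end{split}
\]
For $K$ large and $\delta>0$ small, all $x,y\in\Oms$ with $|s|,|t|,|x'|,|y'|\leq\delta$ satisfy
\begin{equation}\label{UV}
U(x)\leq Ks^2,\qquad\text{and}\qquad U(x)\leq V(y)\ \text{ if }s=t.
\end{equation}
Both inequalities come from the maximality of $(x_0,y_0)$ and Taylor's formula for $\Phi$. For the first, take $y=y_0$. For the second, note that when $s=t$
\[
\begin{split}
\Phi(x,y)-\Phi(x_0,y_0)={}&(|p|-|q|)s+\tfrac Q2s^2+o(s^2)\\
&+O\big(|s|(|x'|+|y'|)+|x'|^2+|y'|^2\big),
\end{split}
\]
and use $Q<\alpha-\beta$ and Young's inequality.

The quadratic polynomial $\chi=v-V$ has $D\chi(y_0)=q$ and $\LL\chi(y_0)=\beta+b(y_0)\cdot q>f_2(y_0)$. Hence $V$ does not have a local minimum at $y_0$, and there are points $y_j\to y_0$ in $\Oms$ with $V(y_j)<0$. For large $j$ their coordinates $t_j$ are nonzero, since otherwise \eqref{UV} would give $V(y_j)\geq U(x_0)=0$. Passing to a subsequence, we assume $t_j>0$. (If $t_j<0$, replace $s$ by $-s$ and $t_j$ by $-t_j$ in the definitions of $\ep_j$, $W_j$, $Z_j$ below.)

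Choose $0<\ep_j<t_j$ with $V(y_j)+\ep_jt_j<0$, and consider
\[
W_j=U-|x'|^2+\ep_js\qquad\text{on}\qquad Z_j=\{x\in\Oms\;|\;-\ep_j^2\leq s\leq t_j,\ |x'|\leq\delta\}.
\]
We have $W_j(x_0)=0$. For large $j$, \eqref{UV} gives
\[
\begin{aligned}
W_j&\leq V(y_j)+\ep_jt_j<0&&\text{where }s=t_j,\\
W_j&\leq K\ep_j^4-\ep_j^3<0&&\text{where }s=-\ep_j^2,\\
W_j&\leq(K+1)t_j^2-|x'|^2&&\text{on all of }Z_j.
\end{aligned}
\]
So a maximum point $x_j$ of $W_j$ on $Z_j$ satisfies $-\ep_j^2<s<t_j$ and $|x'|^2\leq(K+1)t_j^2$. It follows that $x_j\to x_0$, and that for large $j$ the point $x_j$ is a local maximum of $W_j$ in $\Oms$.

Now $\psi_j=u-W_j$ is a quadratic polynomial. Its Hessian does not depend on $j$, $\langle D^2\psi_j\,\xi,\xi\rangle=\alpha$, and $D\psi_j(x_j)\to p$. For large $j$ the pair $(x_j,D\psi_j(x_j))$ is admissible, so $\LL\psi_j(x_j)\geq f_1(x_j)$. In the limit, $\alpha+b(x_0)\cdot p\geq f_1(x_0)$, which contradicts \eqref{ab}.
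\end{proof}

\section{Existence results}

We first check that subsolutions are stable under uniform limits. Then we solve \eqref{main} for $\lam<\lams$, and finally let $\lam$ increase to $\lams$.

\begin{lem}\label{stab}
Let $u_j,f_j\in C(\Oms)$ satisfy $\LL u_j\geq f_j$. If $u_j\to u$ and $f_j\to f$ uniformly, then $\LL u\geq f$.
\end{lem}

\begin{proof}
Let $u-\varphi$ have a local maximum at $x_0$, and put $\psi=\varphi+|x-x_0|^4$. Then $u_j-\psi$ has local maxima at points $x_j\to x_0$. If $(x_0,D\varphi(x_0))$ is admissible, so is $(x_j,D\psi(x_j))$ for large $j$, and condition (i) of Definition \ref{def} follows in the limit.

If $u$ is constant near $x_0\in\Om$, take $\varphi=0$. When $x_j\neq x_0$ we have $f_j(x_j)\leq\LL\psi(x_j)=O(|x_j-x_0|^2)$. When $x_j=x_0$ we have $f_j(x_j)\leq0$ by Lemma \ref{flat}. Hence $f(x_0)\leq0$, which is (ii).
\end{proof}

\begin{thm}\label{exist}
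For $\lam<\lams$, problem \eqref{main} has a solution for every $g\in C(\Oms)$. If $g\leq0$ and $g\not\equiv0$, every solution is positive on $\Oms$. The solution is unique if one of the functions $g$, $-g$, $c+\lam$ is negative on all of $\Oms$.
\end{thm}

\begin{proof}
\emph{Existence.} Take $\tau>\lam$ and $v$ as in \eqref{v}. For large $M$ the function $-Mv$ is a subsolution of \eqref{main}. Let $S$ be the set of all subsolutions $w\geq-Mv$. It is bounded by Theorem \ref{maxp}, equi-Lipschitz by Theorem \ref{lip}, and closed by Lemma \ref{stab}. So $S$ is compact in $C(\Oms)$, and some $u\in S$ maximizes $\int_\Om u$.

Suppose that $u$ is not a supersolution. Then there are $x_0\in\Oms$ and a $C^2$ function $\varphi$, with $\varphi\leq u$ near $x_0$ and $\varphi(x_0)=u(x_0)$, such that one of the following holds:
\begin{itemize}
\item[(a)] $(x_0,-D\varphi(x_0))$ is admissible and $\LL\varphi+(c+\lam)\varphi>g$ at $x_0$;
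\item[(b)] $x_0\in\Om$, $\varphi$ is constant and $(c+\lam)\varphi>g$ at $x_0$.
\end{itemize}
Let $\psi=\varphi+\delta-|x-x_0|^4$. In both cases we can choose a small ball $B$ centered at $x_0$, and then a small $\delta>0$, so that:
\begin{itemize}
\item $\psi<u$ on $\partial B\cap\Oms$, and $D\psi\cdot n<0$ on $B\cap\partial\Om$;
\item in $B\cap\Oms$, $D\psi$ can vanish only at $x_0$, and $\LL\psi+(c+\lam)\psi>g$ wherever $D\psi\neq0$.
\end{itemize}
Define $w=\max\{u,\psi\}$ in $B\cap\Oms$ and $w=u$ elsewhere. This function is continuous, and we claim that it is a subsolution.

Let $w-\chi$ have a local maximum at $x$, with $(x,D\chi(x))$ admissible. If $w(x)=u(x)$, then $u-\chi$ has a local maximum at $x$, and the required inequality holds. Otherwise $\psi-\chi$ has a local maximum at $x$. Then $x\notin\partial\Om$, since on the boundary we would have $D\chi\cdot n\leq D\psi\cdot n<0$. So $D\chi=D\psi$ and $D^2\chi\geq D^2\psi$ at $x$, and the inequality holds again. Finally, $\psi$ is not constant on any open subset of $B\cap\Om$. Hence $w=u$ on every open set where $w$ is constant, and (ii) is inherited from $u$.

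Thus $w\in S$, $w\geq u$ and $w(x_0)>u(x_0)$. This contradicts the choice of $u$.

\emph{Positivity.} Let $u$ be a solution, with $g\leq0$ and $g\not\equiv0$. Theorem \ref{maxp} applied to $-u$ gives $u\geq0$, and $u\not\equiv0$ because $g\not\equiv0$. Lemma \ref{harnack} with $K=|c+\lam|_\infty$ gives $u>0$.

\emph{Uniqueness.} Let $u_1,u_2$ be solutions; by symmetry it suffices to show $u_1\leq u_2$. If $g<0$, both are positive. With $\gamma=\max(u_1/u_2)$, Proposition \ref{contact} for $u_1$ and $\gamma u_2$ gives $g(z)\leq\gamma g(z)$ at some $z$, so $\gamma\leq1$. The case $g>0$ follows by changing signs. If $c+\lam<0$, Proposition \ref{contact} for $u_1$ and $u_2$ gives $(c(z)+\lam)\max(u_1-u_2)\geq0$ at some $z$, so $u_1\leq u_2$.
\end{proof}

\begin{thm}[Principal eigenfunction]\label{eigen}
For $\lam=\lams$ and $g=0$, problem \eqref{main} has a Lipschitz solution $\phi$ which is positive on $\Oms$.
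\end{thm}

\begin{proof}
Let $\lam_j<\lams$ increase to $\lams$. Let $u_j>0$ solve \eqref{main} with $\lam=\lam_j$ and $g=-1$, and put $m_j=\max u_j$. Then
\[
\LL u_j\leq-1-(c+\lam_j)u_j\leq-(c+\lam_j+1/m_j)u_j,
\]
so $\lam_j+1/m_j\leq\lams$ by \eqref{lams}. Hence $1/m_j\to0$. The functions $u_j/m_j$ solve \eqref{main} with $\lam=\lam_j$ and $g=-1/m_j$, and they are equi-Lipschitz by Theorem \ref{lip}. A subsequence converges uniformly to a Lipschitz function $\phi\geq0$ with $\max\phi=1$. By Lemma \ref{stab}, applied to $\pm u_j/m_j$, the limit is a solution for $\lam=\lams$ and $g=0$. By Lemma \ref{harnack} it is positive.
\end{proof}

The function $\phi$ violates the maximum principle for every $\lam\geq\lams$, so the range of $\lam$ in Theorem \ref{maxp} is exact. That theorem, applied to $\pm u$, also shows that no $\lam<\lams$ has a nonzero eigenfunction. This completes the proof of the main theorem.

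\section{Decay of solutions of the evolution problem}

Consider, for $h_0\in C(\Oms)$, the problem
\begin{equation}\label{evol}
\begin{cases}
h_t=\LL h+c(x)h&\text{in }(0,\infty)\times\Om,\\
Dh\cdot n=0&\text{on }(0,\infty)\times\partial\Om,\\
h(0,\cdot)=h_0&\text{on }\Oms.
\end{cases}
\end{equation}
As in \cite{p}, where $b=0$, we call $h\in C([0,\infty)\times\Oms)$ a subsolution if $h(0,\cdot)\leq h_0$ and the following holds. Whenever $\chi$ is $C^2$ and $h-\chi$ has a local maximum at $(t,x)$ with $t>0$, then at that point:
\begin{itemize}
\item $\chi_t\leq\LL\chi+ch$, if $(x,D\chi)$ is admissible;
\item $\chi_t\leq\max_{|\xi|=1}\langle D^2\chi\,\xi,\xi\rangle+ch$, if $x\in\Om$ and $D\chi=0$.
\end{itemize}

\begin{prop}
Let $\phi$ be a positive eigenfunction for $\lams$, and let $\gamma_0=\max(h_0^+/\phi)$. Every subsolution of \eqref{evol} satisfies $h(t,x)\leq\gamma_0e^{-\lams t}\phi(x)$.
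\end{prop}

\begin{proof}
Fix $T>0$, and put $\lam=\lams-1/T$, $m(t)=(1-t/T)e^{\lams t}$ and
\[
w(x)=\max\Big\{\gamma_0\phi(x),\ \max_{0\leq t\leq T}m(t)h(t,x)\Big\}.
\]
We claim that $\LL w\geq f:=-(c+\lam)w-\gamma_0\phi/T$. Let $\varphi$ touch $w$ from above at $x_0$. Assume that either $(x_0,D\varphi(x_0))$ is admissible, or $x_0\in\Om$ and $\varphi$ is constant; in the latter case read $\LL\varphi$ as $0$. We must show that $\LL\varphi(x_0)\geq f(x_0)$.

If $w(x_0)=\gamma_0\phi(x_0)$, then $\varphi$ touches $\gamma_0\phi$ from above, and $f=-(c+\lams)\gamma_0\phi$ at $x_0$. The inequality follows from the equation for $\phi$, using Lemma \ref{flat} when $\varphi$ is constant. Otherwise $w(x_0)=m(t_0)h(t_0,x_0)>h_0^+(x_0)$ for some $t_0$, and necessarily $0<t_0<T$. Then $\varphi(x)/m(t)$ touches $h$ from above at $(t_0,x_0)$. Since $m'/m\leq\lam$ and $w\geq0$, we get at this point
\[
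\LL\varphi\geq-(c+m'/m)w\geq-(c+\lam)w\geq f.
\]
This proves the claim.

Let $\gamma=\max(w/\phi)$. By Proposition \ref{contact}, $f\leq-(c+\lams)\gamma\phi$ at some point where $w=\gamma\phi$. This inequality reduces to $\gamma\leq\gamma_0$. Hence $m(t)h(t,x)\leq\gamma_0\phi(x)$ for $0\leq t\leq T$, and we let $T\to\infty$.
\end{proof}

\end{document}
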